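\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ad}{a^\dagger}
\newcommand{\B}{{\cal B}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{The $q$-boson model and Hall--Littlewood functions:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The {\it $q$-boson model} \cite{BBT,BIK} is an integrable chain of $M+1$
deformed oscillators, known for $q=0$ as the {\it phase model}. Its state
vectors are obtained from the vacuum by applying the creation operator $B(u)$ of
the {\it quantum inverse scattering method} \cite{KBI}. Building on
N.~M.~Bogoliubov's work \cite{Bog} on plane partitions, N.~V.~Tsilevich \cite{Ts}
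identified the basis Fock vectors with the {\it Hall--Littlewood functions}
$P_\la(x;q^2)$ and proved two statements, both up to a scalar factor. First,
$B(u)$ becomes multiplication by $Q_M(u^2)=\sum_{k=0}^Mu^{2k}q_k$. Second, the
coordinates of $B(u_1)\ldots B(u_N)|0\rangle$ are the polynomials
$Q_\la(u_1^2,\ldots,u_N^2;q^2)$.

Our aim is to derive both statements, for all $M$ and $q$, directly from the
definition of the Hall--Littlewood functions (Propositions~\ref{prop:B}
and~\ref{prop:wave}). We consider the operation that adds a row to a Young
diagram and the operation that adds a variable to a symmetric function. Together
with their deformed commutator, they satisfy three relations, and these are
the relations by which the monodromy matrix passes to the next site and
adds a particle there. An induction then identifies two operators of the model
with two explicit operators on symmetric functions. One of them gives the first
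statement, and the other gives the second. The computations consist of one
partial fraction expansion and one double sum that vanishes by antisymmetry.

The proof in \cite{Ts} finds the matrix entries of $B(u)$ and then quotes the
Pieri formula and the Cauchy identity from \cite{Mac}. The Pieri formula is
equivalent to the first statement, so the difficulty lies in its proof, which in
\cite[Ch.~III]{Mac} goes through Hall polynomials. Later proofs lead from the
lattice to the symmetrization formula by means of the Yang--Baxter equation: see
A.~Borodin \cite{Bor}, A.~Borodin and L.~Petrov \cite{BP} (algebraic Bethe
Ansatz), M.~Wheeler and P.~Zinn-Justin \cite{WZ} ($F$-basis), A.~Duval and
V.~Pasquier \cite{DP} (coordinate Bethe Ansatz), and D.~Bump and S.~Naprienko
\cite{BN} (colored models). The tableau formula, which is equivalent to the second
statement, can also be obtained from the affine Hecke algebra \cite{Bh}. We use
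none of these tools, and we need no combinatorics of horizontal strips. The
Pieri formula and the Cauchy identity come out as consequences.

Several ingredients of our proof are known. The row-adding operators express the
recursion of \cite[Sec.~III.2]{Mac}; they are finite-variable counterparts of
N.~Jing's vertex operators \cite{Jing}. The symmetry (\ref{sym}) appears in
\cite{Ts} for $q=0$ and in \cite{DP} in general. In \cite{DP} it is also deduced
from the Cauchy identity that the adjoint of the creation operator adds a
variable. The closest argument is that of V.~Gupta, U.~Roy, and R.~Van Peski
\cite[Sec.~4]{GRV}, who generalize Tokuyama's formula by induction on the rows.
The vanishing double sum in our Lemma~\ref{l:rel} already occurs there. Their
recursion removes two rows and produces tridiagonal determinants as weights. What
we add is the operator $W_m$ of (\ref{W}). It turns the recursion into that
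of the $q$-boson $L$-matrix, and its explicit form gives the multiplication
statement with no further identity.

\section{$q$-Boson model and Hall--Littlewood functions}

\subsection{$q$-Boson model}

Fix $M\ge1$ and $q\ge0$, and put $t=q^2$. The Fock space $\cal F$ has the basis
$\psi_{n_0,\ldots,n_M}=\bigotimes_{j=0}^M|n_j\rangle_j$, $n_j\ge0$, with vacuum
$|0\rangle=\psi_{0,\ldots,0}$. The operators $a_j,\ad_j$ act in the $j$th factor by
\begin{align*}
\ad_0|n\rangle_0&=|n+1\rangle_0, & a_0|n\rangle_0&=(1-t^n)|n-1\rangle_0,\\
\ad_j|n\rangle_j&=(1-t^{n+1})|n+1\rangle_j, & a_j|n\rangle_j&=|n-1\rangle_j
\qquad(j\ge1),
\end{align*}
where $|-1\rangle_j=0$. This is the realization chosen in \cite{Ts}, with the factors
$1-q^2$ absorbed into $a_0$ and $\ad_1,\ldots,\ad_M$. Operators at different sites
commute, and
\be
a_j\ad_j-t\ad_ja_j=1-t.
\label{boson}
\ee

The {\it creation operator} $B(u)$ is the upper right entry of the monodromy matrix
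$$
L_M(u)\ldots L_0(u),\qquad
L_j(u)=\begin{pmatrix}u^{-1}&\ad_j\\ a_j&u\end{pmatrix}.
$$
Each of its terms has one more creation than annihilation operator, so $B(u)$
raises $n_0+\ldots+n_M$ by one. Conjugating $uL_j(u)$ by ${\rm diag}(1,u)$, we get
\be
u^MB(u)=\begin{pmatrix}1&0\end{pmatrix}K_M(u^2)\ldots K_1(u^2)
\begin{pmatrix}\ad_0\\1\end{pmatrix},\qquad
K_j(z)=\begin{pmatrix}1&z\ad_j\\ a_j&z\end{pmatrix}.
\label{gauge}
\ee

\subsection{Hall--Littlewood functions}

Let $\la$ be a Young diagram with $l=l(\la)$ rows, $n_j(\la)$ of which have length $j$.
Write $\phi_n=(1-t)\ldots(1-t^n)$. For $N\ge l$, set
\be
Q_\la(x_1,\ldots,x_N)=\frac{(1-t)^N}{\phi_{N-l}}\sum_{w\in{\mathfrak S}_N}
w\Big(x_1^{\la_1}\ldots x_l^{\la_l}\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big),
\qquad P_\la=\frac{Q_\la}{\prod_{j\ge1}\phi_{n_j(\la)}},
\label{def}
\ee
and for $N<l$ let both be zero. We take from \cite[Sec.~III.2]{Mac} only the facts
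needed to state the results. These polynomials are compatible with setting $x_N=0$,
so they define homogeneous symmetric functions of degree $|\la|$; the $P_\la$ form a
${\mathbb Z}[t]$-basis of the symmetric functions over ${\mathbb Z}[t]$; and the
functions $q_0=1$, $q_k=Q_{(k)}$ have the generating function
$$
Q(z)=\sum_{k\ge0}q_kz^k=\prod_i\frac{1-tzx_i}{1-zx_i}.
$$

In the proofs, $t$ is an indeterminate and $\La$ is the algebra of symmetric
functions over ${\mathbb Q}(t)$. Written in the basis $P_\la$,
Propositions~\ref{prop:B} and~\ref{prop:wave} are polynomial identities in $t$, so
they then hold for every value of $q$, including $0$ and $1$.

Denote by $\La_m$ and $I_m$ the spans of the $P_\la$ with $\la_1\le m$ and with
$\la_1>m$, respectively; thus $\La=\La_m\oplus I_m$. We {\it define} a symmetric
bilinear form on $\La$ by $\langle P_\la,Q_\mu\rangle=\delta_{\la\mu}$, and
write $\perp$ for the adjoint.

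\subsection{The creation operator in terms of diagrams}

Following \cite{Ts}, consider the map that forgets $n_0$:
$$
\rho:{\cal F}\to\La_M,\qquad \psi_{n_0,\ldots,n_M}\mapsto P_\la,\quad
\la=1^{n_1}\ldots M^{n_M}.
$$
For every $j\ge1$, let $a_j$ and $\ad_j$ act on $\La$ by
$$
a_jP_\la=P_{\la\setminus j},\qquad \ad_jQ_\la=Q_{\la\cup j}.
$$
Here $\la\cup j$ and $\la\setminus j$ are obtained by inserting and deleting a row
of length $j$, and $a_jP_\la=0$ if there is no such row. These operators are
mutually adjoint. Since $\ad_jP_\la=(1-t^{n_j(\la)+1})P_{\la\cup j}$, they satisfy
(\ref{boson}) and, for $j\le M$, correspond under $\rho$ to the operators of the
same name in $\cal F$. Also, $\rho\ad_0=\rho$.

Define operators $X_m(z),Y_m(z)$ on $\La$ by $X_0=Y_0=1$ and
\be
X_m=X_{m-1}+z\ad_mY_{m-1},\qquad Y_m=a_mX_{m-1}+zY_{m-1}.
\label{rec}
\ee
They are polynomials in $z$ of degree at most $m$, involve only the sites
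$1,\ldots,m$, and preserve $\La_m$. By (\ref{gauge}),
\be
\rho\,u^MB(u)=X_M(u^2)\,\rho.
\label{BX}
\ee
So the {\it regularized creation operator} $\tilde\B(u)$ of \cite{Ts}, induced by
$u^MB(u)$ on $\La_M$, is $X_M(u^2)$.

Taking adjoints in (\ref{rec}), with spectral parameter $y$, gives
\be
X^\perp_m=X^\perp_{m-1}+ya_mY^\perp_{m-1},\qquad
Y^\perp_m=\ad_mX^\perp_{m-1}+yY^\perp_{m-1}.
\label{adj}
\ee
By (\ref{rec}), the pair $y^mY_m(1/y)$, $y^mX_m(1/y)$ obeys the same recursion with
the same initial values. Hence
\be
Y_m^\perp(y)=y^mX_m(1/y).
\label{sym}
\ee

\section{Adding rows and adding variables}

\subsection{Three relations}

We work with sequences $f=\big(f(x_1,\ldots,x_N)\big)_{N\ge0}$ of symmetric rational
functions; the elements of $\La$ are such sequences. For a rational function $g(x)$ of
one variable, put
$$
(S[g]f)(x_1,\ldots,x_N)=(1-t)\sum_{i=1}^Ng(x_i)
\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}\;f(x_1,\ldots,\widehat{x_i},\ldots,x_N),
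\qquad S_m=S[x^m].
$$
Let $y$ be one more variable, and set
$$
(Ef)(x_1,\ldots,x_N)=f(x_1,\ldots,x_N,y),\qquad
(Gf)(x_1,\ldots,x_N)=\prod_{i=1}^N\frac{y-tx_i}{y-x_i}\;f(x_1,\ldots,x_N),
$$
\be
W_m=y^mG+S\Big[\frac{x^{m+1}}{x-y}\Big]E.
\label{W}
\ee
The operators $S[g]$ and $G$ treat $y$ as a scalar, while $E$ and $W_m$ are applied only
to functions that do not depend on $y$.

\begin{lemma}
\label{l:rows}
We have $W_01=1$ and $Q_\la=S_{\la_1}\ldots S_{\la_l}1$. In particular,
$S_m=\ad_m$ on $\La_m$ for $m\ge1$.
\end{lemma}

\begin{proof}
The equality $W_01=1$ is the partial fraction expansion
$$
\prod_{i=1}^N\frac{y-tx_i}{y-x_i}
=1+(1-t)\sum_{i=1}^N\frac{x_i}{y-x_i}\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.
$$
At $y=0$ it says that $S_01=1-t^N$ in $N$ variables. Hence $S_0^n1=\phi_n$ in $n$
variables. Now let $N=l+n$. Writing out the $N$ successive sums in
$S_{\la_1}\ldots S_{\la_l}S_0^n1$, we get $(1-t)^N$ times the sum over ${\mathfrak S}_N$ in
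(\ref{def}). Dividing by $\phi_n$ gives the formula for $Q_\la$. For $N<l$ both sides
vanish.
\end{proof}

\begin{lemma}
\label{l:rel}
For $m\ge1$,
\be
W_m=S_mE+yW_{m-1},\qquad ES_m=tS_mE+(1-t)W_m,\qquad W_mS_m=S_mW_m.
\label{three}
\ee
\end{lemma}

\begin{proof}
The first relation is the identity $\frac{x^{m+1}}{x-y}=x^m+y\frac{x^m}{x-y}$.
Directly from the definitions,
\be
ES_m=S\Big[x^m\frac{x-ty}{x-y}\Big]E+(1-t)y^mG,\qquad
GS_m=S\Big[x^m\frac{y-tx}{y-x}\Big]G,
\label{move}
\ee
where $(1-t)y^mG$ is the summand in which the omitted variable is $y$. Since
$\frac{x-ty}{x-y}=t+(1-t)\frac{x}{x-y}$, the second relation follows.

For the third, use (\ref{move}) to move $E$ and $G$ to the right in $W_mS_m-S_mW_m$. The
terms containing $G$ cancel, because $\frac{y-tx}{y-x}+(1-t)\frac{x}{x-y}=1$. What remains is
$$
\Big(S\Big[\frac{x^{m+1}}{x-y}\Big]S\Big[x^m\frac{x-ty}{x-y}\Big]
-S[x^m]\,S\Big[\frac{x^{m+1}}{x-y}\Big]\Big)E.
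$$
Applied to a function, this is a sum over ordered pairs $i\ne j$ of omitted variables.
Up to a factor symmetric in $i$ and $j$, the summand equals
$$
\frac{x_i-tx_j}{x_i-x_j}
\Big(\frac{x_i}{x_i-y}\cdot\frac{x_j-ty}{x_j-y}-\frac{x_j}{x_j-y}\Big)
=\frac{y\,(x_i-tx_j)(x_j-tx_i)}{(x_i-x_j)(x_i-y)(x_j-y)}.
$$
This changes sign when $i$ and $j$ are interchanged, so the sum is zero.
\end{proof}

\begin{lemma}
\label{l:key}
For $m\ge0$ and $f\in\La_m$,
\be
X_m^\perp(y)f=Ef,\qquad Y_m^\perp(y)f=W_mf.
\label{key}
\ee
\end{lemma}

\begin{proof}
For $m=0$ this says that $E1=W_01=1$. For $m\ge1$, formulas (\ref{adj}) and (\ref{boson}) give
$$
Y^\perp_m=\ad_mX^\perp_{m-1}+yY^\perp_{m-1},\qquad
X_m^\perp\ad_m=t\ad_mX_m^\perp+(1-t)Y_m^\perp,\qquad
Y_m^\perp\ad_m=\ad_mY_m^\perp.
$$
These match the relations (\ref{three}), since $S_m=\ad_m$ on $\La_m$ and all operators
in the display preserve $\La_m$.

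Assume the lemma for $m-1$, and let $f\in\La_{m-1}$. As $a_m$ annihilates $\La_{m-1}$,
we have $X_m^\perp f=X^\perp_{m-1}f=Ef$, and the first relation gives
$Y_m^\perp f=W_mf$. Next, if (\ref{key}) holds for some $f\in\La_m$, the second and third
relations show that it holds for $\ad_mf$. The vectors $(\ad_m)^nf$ with $n\ge0$ and
$f\in\La_{m-1}$ span $\La_m$, which completes the induction.
\end{proof}

\subsection{The creation operator and the wave functions}

The space $\La_M$ is not closed under multiplication, so products in it are taken
modulo $I_M$. Corollary~\ref{cor:spec} shows that this agrees with the specialization
used in \cite{Ts}.

\begin{proposition}
\label{prop:B}
For every $f\in\La_M$,
$$
\tilde\B(u)f\equiv Q_M(u^2)f\pmod{I_M},\qquad\mbox{where}\quad Q_M(z)=\sum_{k=0}^Mq_kz^k.
$$
\end{proposition}

\begin{proof}
Let $f\in\La$ have degree $d$, and let $m\ge\max(d,M)$, so that $f\in\La_m$. By
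(\ref{sym}) and (\ref{key}), $y^mX_m(1/y)f=W_mf$. At $y=1/z$, the operator $G$ is
multiplication by $Q(z)$, so (\ref{W}) yields
\be
X_m(z)f=Q(z)f-S\Big[\frac{(zx)^{m+1}}{1-zx}\Big]\big(Ef|_{y=1/z}\big).
\label{exact}
\ee
Expand in powers of $z$, in any fixed number of variables. Since $Ef$ has degree at most $d$
in $y$, the last term contains only powers $z^k$ with $k>m-d$. On the other hand, by
(\ref{rec}),
$$
X_m(z)f-X_M(z)f=z\sum_{j=M+1}^m\ad_jY_{j-1}(z)f,
$$
and the image of $\ad_j$ lies in $I_M$ for $j>M$. Letting $m\to\infty$, we obtain
\be
X_M(z)f\equiv Q(z)f\pmod{I_M}\qquad\mbox{for all } f\in\La,
\label{cong}
\ee
coefficient by coefficient. The left-hand side has degree at most $M$ in $z$, so $Q$ may be
replaced by $Q_M$.
\end{proof}

\begin{corollary}
\label{cor:lim}
As $M\to\infty$, the operator $\tilde\B(u)$ tends to multiplication by $Q(u^2)$. More
precisely, the coefficient of $u^{2k}$ in $\tilde\B(u)f$ equals $q_kf$ as soon as
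$M\ge k+\deg f$.
\end{corollary}

\begin{proof}
Take $m=M$ in (\ref{exact}).
\end{proof}

\begin{corollary}
\label{cor:spec}
For $q\ne1$, the space $I_M$ is the ideal generated by $q_{M+1},q_{M+2},\ldots$. Thus
$\tilde\B(u)$ is multiplication by $Q(u^2)$ under the specialization
$q_{M+1}=q_{M+2}=\ldots=0$.
\end{corollary}

\begin{proof}
Denote this ideal by $J$. The coefficients of $z^k$, $k>M$, in (\ref{cong}) show that
$J\subset I_M$. Since $\log Q(z)=\sum_k(1-t^k)p_kz^k/k$, where $p_k$ are the power sums,
the $q_k$ generate $\La$. So in each degree $d$, the dimension of $\La/J$ is at most the
number of partitions of $d$ with parts at most $M$. This number is the dimension of
$\La/I_M$ in degree $d$, whence $J=I_M$.
\end{proof}

\begin{proposition}
\label{prop:wave}
For every $N\ge0$,
$$
B(u_1)\ldots B(u_N)|0\rangle=(u_1\ldots u_N)^{-M}\sum_\la
Q_\la(u_1^2,\ldots,u_N^2)\,\psi_{N-l(\la),\,n_1(\la),\ldots,n_M(\la)},
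$$
where $\la$ runs over the diagrams with $l(\la)\le N$ and $\la_1\le M$.
\end{proposition}

\begin{proof}
The left-hand side is an $N$-particle vector, so only the indicated basis vectors can
occur in it, and $\rho$ sends them to distinct $P_\la$. Put $z_i=u_i^2$. By (\ref{BX}), the
coefficient corresponding to $\la$ is $(u_1\ldots u_N)^{-M}$ times
$$
\langle X_M(z_1)\ldots X_M(z_N)1,\,Q_\la\rangle
=\langle 1,\,X^\perp_M(z_N)\ldots X^\perp_M(z_1)Q_\la\rangle.
$$
By (\ref{key}), each $X_M^\perp(z_i)$ adds the variable $z_i$ to a function in $\La_M$.
Pairing with $1$ takes the constant term in the variables $x$. The result is
$Q_\la(z_1,\ldots,z_N)$.
\end{proof}

\smallskip\noindent{\bf Example.}
For $M=2$ we have $X_2(z)=1+z(\ad_1+\ad_2a_1)+z^2\ad_2$, so
$$
X_2(z)P_{(1)}=P_{(1)}+z\big((1-t^2)P_{(1,1)}+(1-t)P_{(2)}\big)+z^2(1-t)P_{(2,1)}.
$$
The coefficient of $z$ is $q_1P_{(1)}$. The coefficient of $z^2$ differs from
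$q_2P_{(1)}$ by $(1-t)P_{(3)}\in I_2$.

\smallskip\noindent{\bf Remark.}
Propositions~\ref{prop:B} and~\ref{prop:wave} are Propositions~3 and~4 of \cite{Ts}; we have
written out the scalar factor $(u_1\ldots u_N)^{-M}$, which is omitted from the statement
there. For $q=0$ we have $P_\la=Q_\la=s_\la$ and $q_k=h_k$, and we recover Propositions~1
and~2 of \cite{Ts} on the phase model. For $q=1$ we get $\tilde\B(u)=1$.

\smallskip\noindent{\bf Remark.}
The two identities quoted in \cite{Ts} now follow. Corollary~\ref{cor:lim} is the Pieri
formula, with the coefficients given by the recursion (\ref{rec}). Applying $\rho$ to
Proposition~\ref{prop:wave} and letting $M\to\infty$ gives the Cauchy identity
$Q(z_1)\ldots Q(z_N)=\sum_\la Q_\la(z_1,\ldots,z_N)P_\la$.

\begin{thebibliography}{99}

\bibitem{Bh} A.~Bhattacharya, The monomial expansion formula for Hall--Littlewood
$P$-polynomials, arXiv:2407.14652.

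\bibitem{Bog} N.~M.~Bogoliubov, Boxed plane partitions as an exactly solvable boson model,
{\it J. Phys. A} {\bf 38} (2005), 9415--9430.

\bibitem{BBT} N.~M.~Bogoliubov, R.~K.~Bullough, and J.~Timonen, Critical behavior for
correlated strongly coupled boson systems in $1+1$ dimensions,
{\it Phys. Rev. Lett.} {\bf 72} (1994), 3933--3936.

\bibitem{BIK} N.~M.~Bogoliubov, A.~G.~Izergin, and N.~A.~Kitanine, Correlation functions for
a strongly correlated boson system, {\it Nucl. Phys. B} {\bf 516} (1998), 501--528.

\bibitem{Bor} A.~Borodin, On a family of symmetric rational functions, arXiv:1410.0976.

\bibitem{BP} A.~Borodin and L.~Petrov, Higher spin six vertex model and symmetric rational
functions, arXiv:1601.05770.

\bibitem{BN} D.~Bump and S.~Naprienko, Colored bosonic models and matrix coefficients,
arXiv:2211.15850.

\bibitem{DP} A.~Duval and V.~Pasquier, Pieri rules, vertex operators and Baxter Q-matrix,
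arXiv:1510.08709.

\bibitem{GRV} V.~Gupta, U.~Roy, and R.~Van Peski, A generalization of Tokuyama's formula to
the Hall--Littlewood polynomials, arXiv:1403.8139.

\bibitem{Jing} N.~Jing, Vertex operators and Hall--Littlewood symmetric functions,
{\it Adv. Math.} {\bf 87} (1991), 226--248.

\bibitem{KBI} V.~E.~Korepin, N.~M.~Bogoliubov, and A.~G.~Izergin, {\it Quantum Inverse
Scattering Method and Correlation Functions}, Cambridge Univ. Press, 1993.

\bibitem{Mac} I.~G.~Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd edition,
Clarendon Press, Oxford, 1995.

\bibitem{Ts} N.~V.~Tsilevich, Quantum inverse scattering method for the $q$-boson model and
symmetric functions, {\it Funct. Anal. Appl.} {\bf 40} (2006), 207--217;
arXiv:math-ph/0510073.

\bibitem{WZ} M.~Wheeler and P.~Zinn-Justin, Refined Cauchy/Littlewood identities and
six-vertex model partition functions: III. Deformed bosons, arXiv:1508.02236.

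\end{thebibliography}

\end{document}
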